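\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\cC{\mathcal{C}}
\def\tD{\widetilde{\Delta}}
\def\oW{\overline{W}}
\def\oC{\overline{\mathcal{C}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Moduli spaces of modules over even Clifford algebras]{Birational classification of moduli spaces of modules over even Clifford algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study moduli spaces of modules over the even Clifford algebra of a conic fibration over $\P^2$, supported on curves of degree $d$. For $d\le 2$, Lee showed that their birational type depends only on a parity. We compute the Kodaira dimension of the main component for every $d\ge3$. When the discriminant has degree at least seven, we show that Lee's map is the Iitaka fibration. For such discriminants and all $d\ge 4$, we determine exactly which main components are birational, and we prove that each of them determines the discriminant double cover.
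\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The intermediate Jacobian of a conic fibration over $\P^2$ is the Prym variety of its discriminant cover \cite{Bea77}. The nontrivial part of its derived category consists of complexes of modules over a sheaf of even Clifford algebras $\B_0$ \cite{Kuz}. One can compare these two invariants by forming moduli spaces of $\B_0$-modules and mapping them to the Prym variety. Such moduli spaces were introduced by Lahoz, Macr\`i and Stellari \cite{LMS} for the conic fibrations coming from cubic threefolds. For the closely related moduli spaces on the Kuznetsov component of a cubic threefold, Li, Lin, Pertusi and Zhao \cite{LLPZ} proved that the general Abel--Jacobi fiber is Fano when the class is primitive and the dimension exceeds five.

Let $Q\to\P^2$ be a conic fibration with simple degeneration, and let $\Delta$ be its smooth discriminant curve, of degree $k$. Let $\pi:\tD\to\Delta$ be the associated \'etale double cover. As usual for Prym varieties, $\tD$ is taken to be connected, so $k\ge3$. Write $\mathfrak M_{d,e}$ for the moduli space of semistable $\B_0$-modules with Chern character $(0,2d,e)$. These modules are supported on plane curves $C$ of degree $d$. Lee \cite{Lee} showed that a module with general support $C$ singles out a lift $D$ of $C\cap\Delta$ to $\tD$. The pairs $(C,D)$ form two irreducible varieties, called the \emph{halves}. For $d<k$ these are the varieties of divisors of Welters \cite{Wel}, and their images in the Prym variety are the special subvarieties studied by Beauville \cite{Bea82}.

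Lee's main theorem \cite[Theorem 1.1]{Lee} concerns $d=1,2$. It says that the resulting map $\Phi$ is birational onto a half, and that the two halves alternate with $e$. Thus only the parity of $e$ matters. For $d\ge3$ the fibers of $\Phi$ have positive dimension, and the birational geometry is left open there. Our first result shows that it is governed by $k$.

\begin{thm}\label{thm:kod}
Let $d\ge3$ and $e\in\Z$. The space $\mathfrak M_{d,e}$ has a unique irreducible component $M_{d,e}$ dominating $|\O_{\P^2}(d)|$.
\begin{enumerate}
\item If $k\le5$, then $\kappa(M_{d,e})=-\infty$.
\item If $k=6$, then $\kappa(M_{d,e})=9$, except that it is $8$ for $d=3$ and one parity of $e$.
\item If $k\ge7$, then $\kappa(M_{d,e})=d(d+3)/2$, and $\Phi$ is the Iitaka fibration.
\end{enumerate}
\end{thm}

We call $M_{d,e}$ the \emph{main component}. One has to pass to it already for $d=2$, see Remark \ref{rmk:other}. Its existence follows easily from \cite{LMS,Lee}, and the content of the theorem is in (1)--(3). Our main result is the birational classification in the range (3).

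\begin{thm}\label{thm:main}
Let $k\ge7$ and $d\ge4$.
\begin{enumerate}
\item The varieties $M_{d,e}$ and $M_{d,e'}$ are birational if and only if
\[
e'\equiv\pm e \pmod{d}\quad (k\text{ odd}),\qquad e'\equiv\pm e\pmod{2d}\quad (k\text{ even}).
\]
For odd $k$ this also holds when $d=3$.
\item Suppose that $M_{d,e}$ is birational to a main component $M'_{d',e'}$ for a second conic fibration $Q'$. Then $d'=d$, and a projective transformation identifies $\tD\to\Delta$ with $\tD'\to\Delta'$.
\end{enumerate}
\end{thm}

So there are exactly $\lfloor d/2\rfloor+1$ birational types for odd $k$, and $d+1$ for even $k$. Neither theorem requires $Q$ to be general, $d$ to be large, or $d$ and $e$ to be coprime. We do not classify the birational types for $k\le6$. For $d=3$ and even $k\ge8$, we only prove that $e'\equiv\pm e$ is necessary modulo $3$ and sufficient modulo $6$.

The outline of the argument follows the work of Bini, Fontanari and Viviani \cite{BFV} on universal Jacobians (see also \cite{CKV}): one identifies the Iitaka fibration, and then compares torsors by a Franchetta-type theorem. For ordinary one-dimensional sheaves on $\P^2$, Woolf obtained a similar congruence for the \emph{biregular} classification \cite{Woo13}, as well as the Franchetta theorem \cite{Woo14}; see \cite{HP} for more on the torsors in that setting.

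Two difficulties are specific to our case. The first is that we have no control of the singularities of $M_{d,e}$. We therefore estimate the poles of pluricanonical forms one valuation at a time. This is done by restricting the tangent lattice of a degenerating plane curve to $\Delta$ and to a general triangle, and comparing the results. The second is that a birational map could move each curve $C$ by a different projective transformation. We exclude this by an argument of Noether--Fano type on the fibers of the Abel--Jacobi map.

\subsection{Convention}
We work over $\C$, and $d\ge3$ unless stated otherwise. We put $S_j=H^0(\P^2,\O(j))$, $\P=|\O_{\P^2}(d)|$ and
\[
n=dk,\qquad N=\frac{d(d+3)}2,\qquad g=\binom{d-1}{2},\qquad p=\frac{k(k-3)}2 .
\]
Thus $\dim\P=N$, the Prym variety has dimension $p$, and $N+1-g=3d$. The involution of $\tD$ is $\sigma$. Pullbacks of divisor classes keep their names, and objects attached to $Q'$ carry a prime.

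\section{Varieties of divisors and their Abel--Jacobi maps}

\subsection{The two halves}
Let $\P^\circ\subset\P$ be the set of curves not containing $\Delta$. The scheme $\P^\circ\times_{\Delta^{(n)}}\tD^{(n)}$ parametrizes pairs $(C,D)$ with $\pi_*D=C\cap\Delta$. It is finite and flat over $\P^\circ$, hence Cohen--Macaulay. It is branched along the \emph{tangency divisor} of curves tangent to $\Delta$. The class $\O(D)$ lies in $\Nm^{-1}(\O_\Delta(d))$, which is a union of two translates of the Prym variety, and conjugating one point of $D$ exchanges them \cite{Mum}. Fix one translate $P$, and let $W^\circ$ be the part of our scheme over it.

\begin{lem}\label{lem:mon}
For a very ample linear system of degree $m$ on $\Delta$, the monodromy group of the $2m$ points of $\tD$ over a general member is the Weyl group of type $D_m$. In particular, $W^\circ$ is irreducible.
\end{lem}
\begin{proof}
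The group is generated by loops around simple tangencies, which act as reflections of type $D_m$. It surjects onto the symmetric group $\mathfrak S_m$. Choosing reflections along a spanning tree, we see that it contains $\mathfrak S_m$ after relabelling the sheets. It is transitive on the $2m$ points, because the incidence variety is a projective bundle over $\tD$. So it contains a further reflection, and is the whole Weyl group.
\end{proof}

The first part of the next lemma is a case of the smoothness criterion of \cite{Wel}.

\begin{lem}\label{lem:smooth}
For $(C,D)\in W^\circ$, let $B$ be the largest divisor with $\pi^*B\le D$. If $\deg B\le2$, then $W^\circ$ is smooth at $(C,D)$, and its tangent space maps onto the space of sections of $\O_C(d)$ vanishing on $B$. The locus $\deg B\ge3$ has codimension at least $3$.
\end{lem}
\begin{proof}
Locally, $\tD^{(n)}\to\Delta^{(n)}$ multiplies the monic polynomials defining $D$ on the two sheets. The image of the differential consists of the multiples of their greatest common divisor. Since $B$ imposes independent conditions on $S_d$, the first assertion follows.

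For the second, take an effective divisor $B$ of degree $3$. The scheme $2B$ has length $6\le 2d+1$, so it imposes six conditions on $S_d$ unless it has a collinear subscheme of length $d+2\ge5$. That happens for only finitely many $B$, and these still impose at least four conditions.
\end{proof}

In particular $W^\circ$ is normal. Put $K=\C(W^\circ)$. From now on the \emph{half} $W$ is the normalization in $K$ of the closure of the image of $W^\circ$ in $\P\times P$. It has morphisms
\[
q:W\to\P,\qquad a:W\to P,
\]
and $W^\circ=q^{-1}(\P^\circ)$. For $d<k$ we have $W=W^\circ$. For $d\ge k$, the set $\P\setminus\P^\circ$ has codimension $n-p$, so $W\setminus W^\circ$ has codimension at least $n-2p\ge3k$.

\begin{lem}\label{lem:recover}
\begin{enumerate}
\item A birational map over $\P$ between halves is the identity or $(C,D)\mapsto(C,\sigma D)$.
\item The extension $K/\C(\P)$ determines $\Delta\subset\P^2$ and the cover $\tD\to\Delta$.
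\end{enumerate}
\end{lem}
\begin{proof}
The stabilizer $\mathfrak S_n$ of a lift $D$ fixes no lift other than $D$ and $\sigma D$. This gives (1).

The branch divisor determines $\Delta$ by biduality. The Galois closure of $K$ has the group of Lemma \ref{lem:mon}. It contains the function field of the incidence variety $I\subset\P\times\Delta$, whose stabilizer is the Weyl group of type $B_{n-1}$. This group has three quadratic characters. Two of them are nontrivial on the reflections coming from tangencies, so they are ramified over $I$. The third defines the pullback of $\tD$ to $I$. As $I$ is a projective bundle over $\Delta$, we recover $\tD$.
\end{proof}

\subsection{The Abel--Jacobi map}
Let $\oW$ be the normalization of $a(W)$. The fiber of $a|_{W^\circ}$ through $(C,D)$ is $|D|$ if $d<k$, and an affine space bundle over $|D|$ otherwise. These fibers are smooth and rational. Hence $W\to\oW$ has connected fibers, and by generic flatness $W^\circ$ is smooth over a dense open subset of $\oW$.

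Put $h=q^*\O(1)$, and let $R$ be the ramification divisor of $q$, so that $K_W\sim R-(N+1)h$. On $W^\circ$, a local equation of $R$ is the product of the resultants of the polynomials defining $D$ on conjugate sheets.

\begin{prop}\label{prop:class}
There is an ample $\Q$-divisor $\Theta$ on $P$ such that
\begin{equation}\label{eq:R}
R\sim_\Q\Theta+\tfrac n2h .
\end{equation}
If $d\le k-4$, then $\dim\oW=N$. If $d=k-3$, then $\dim \oW$ is $p$ for one half and $p-1$ for the other. If $d\ge k-2$, then $\oW=P$.
\end{prop}
\begin{proof}
On the $n$-th symmetric product of a curve of genus $m+1$, the canonical class is numerically $\theta+(m-n)x$, in the notation of \cite[Chapter VII]{ACGH}. We have $m=p$ for $\Delta$ and $m=2p$ for $\tD$, and $x$ pulls back to $2\tilde x$. So the ramification divisor of $\tD^{(n)}\to\Delta^{(n)}$ has class $\tilde\theta-\Nm^*\theta+\frac n2x$. Numerically trivial classes come from the Jacobian, and $\Nm$ is constant on $P$. This gives \eqref{eq:R}.

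If $d\le k-4$, then $n/2>N+1$ and $K_W$ is ample. The general fiber of $a$ is a projective space in the smooth locus, so by adjunction it is a point. The case $d=k-3$ is that of the canonical system \cite[Section 6]{Mum}. For $d\ge k-2$, add a fixed divisor of suitable parity to the divisors in the dominant half of degree $k-3$.
\end{proof}

\begin{prop}\label{prop:alb}
Every rational map from $W$ to an abelian variety comes from a morphism on $\oW$. Consequently, a birational map $W\dashrightarrow W'$ induces an isomorphism $\oW\cong\oW{}'$.
\end{prop}
\begin{proof}
For $d\ge k$ this holds because $\oW=P$ and the general fiber of $a$ is rational. Let $d<k$. Take a contractible Stein neighbourhood $U$ of a point of $W$. It is Cohen--Macaulay and smooth in codimension two, so $H^1(U_{\rm reg},\O)=H^1(U,\O)=0$ by Scheja's theorem \cite{Sch}. Every unit on $U_{\rm reg}$ extends to $U$ and has a logarithm. The exponential sequence now gives $H^1(U_{\rm reg},\Z)=0$.

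The given map is regular on $U_{\rm reg}$. It therefore lifts to the universal cover of the abelian variety, and extends to $U$ by normality. Finally, it contracts the projective spaces $|D|$.
\end{proof}

\subsection{The Picard group of the generic curve}

\begin{prop}\label{prop:pic}
Let $C/K$ be the generic plane curve over $W$. The group of $K$-points of $\Pic_{C/K}$ is generated by $\O_C(1)$.
\end{prop}
\begin{proof}
Let $\mathcal U\subset W\times\P^2$ be the universal curve. We discard a subset of codimension three in $W$. By Lemma \ref{lem:smooth}, $\mathcal U$ can then be singular only at triples $(C,D,z)$ where $C$ is singular at $z\in\Delta$ and $D\ge\pi^*z$. We may also assume that $C\cap\Delta-2z$ is reduced and misses $z$. Call this locus $\Sigma$.

Choose analytic coordinates with $\Delta=\{y=0\}$. Near a point of $\Sigma$, the equation of $\mathcal U$ has the form
\[
(x-z_1)(x-z_2)+yu=0,
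\]
where $z_1,z_2$ give the points of $D$ on the two sheets. As $S_d$ generates $1$-jets, the functions $x-z_1$, $x-z_2$, $y$, $u$ are part of a coordinate system. So the local analytic class group is $\Z$, and exchanging the sheets acts on it by $-1$.

The curves singular at $z$ cut out on $\Delta$, residually to $2z$, a very ample system, because $d\ge3$. By Lemma \ref{lem:mon}, the general fiber of $\Sigma\to\Delta$ is irreducible. Hence $\Sigma\times_\Delta\tD$ is irreducible, and some loop in $\Sigma$ exchanges the sheets. It follows that every Weil divisor on $\mathcal U$ is Cartier.

Let $S\subset W$ be the preimage of a general plane in $\P$. Then $\mathcal U|_S$ is an ample divisor in the smooth projective fourfold $S\times\P^2$. The Lefschetz theorem, Kodaira vanishing and the exponential sequence give $\Pic(\mathcal U|_S)=\Pic(S\times\P^2)$. Thus every line bundle on $C/K$ is a power of $\O_C(1)$.

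Now let $\xi\in\Pic_{C/K}(K)$. Some multiple $r\xi$ is represented by a line bundle, so equals $\O_C(m)$. The $r$-th roots of $\O_C(m)$ form an \'etale cover of the space of smooth curves. So the field of definition of $\xi$ is a subextension of $K/\C(\P)$ that is unramified along the tangency divisor. It is then unramified in codimension one, hence trivial. By Tsen's theorem, $\xi$ gives a line bundle on the generic member of a general pencil. The Picard group of that curve is the Picard group of $\P^2$ blown up in $d^2$ points, modulo the fiber class. This group is free, with $\O(1)$ part of a basis. Hence $r\mid m$ and $\xi=\O_C(m/r)$.
\end{proof}

\section{The main component of the moduli space of $\B_0$-modules}

\subsection{Torsors}
Let $C$ be a smooth curve of degree $d\ge1$ transverse to $\Delta$, and let $\widehat C$ be its square root stack along $C\cap\Delta$. We use the following facts from \cite[Theorem 2.12]{LMS} and \cite[Sections 3.3, 3.4 and 4.2]{Lee}.

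The points of $\mathfrak M_{d,e}$ over $C$ are the $\B_0|_C$-modules $\E$ that are locally free of rank two and degree $e+d^2$ on $C$. As $e$ varies, they form a torsor under $\Pic(\widehat C)$. For $z\in C\cap\Delta$, the kernel of $\B_0|_z\to\operatorname{End}(\E|_z)$ selects a component of the conic over $z$. This defines $\Phi(\E)=(C,D)$, also in families. The construction is local on $C$, so it does not need $d<k$. Twisting by $\O(z/2)$ raises $e$ by one and conjugates the point of $D$ over $z$.

Consequently the modules with a given $(C,D)$ form a torsor under $\Pic(C)$, and the parity of $e$ determines the half. We apply this to the geometric generic curve. Since the halves are irreducible, $\mathfrak M_{d,e}$ has exactly one component $M_{d,e}$ dominating $\P$. We give it the reduced structure. It has dimension $N+g=d^2+1$, and the generic fiber of $\Phi:M_{d,e}\dashrightarrow W$ is a torsor $T_e$ under $J=\Pic^0_{C/K}$. Tensor product and determinant give
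\begin{equation}\label{eq:torsor}
[T_{e+2j}]=[T_e]+[\Pic^j_{C/K}],\qquad 2[T_e]=[\Pic^{e}_{C/K}]\qquad\text{in }H^1(K,J).
\end{equation}

\begin{rmk}\label{rmk:other}
There may be other components. By the root stack description, a stable parabolic bundle of rank two on a general line $\ell$, with weights $(0,\frac12)$ along $\ell\cap\Delta$, gives a stable $\B_0$-module with $d=2$. These modules depend on $(k-3)+2$ parameters, which exceeds $\dim M_{2,e}=5$ when $k\ge7$. So \cite[Theorem 1.1]{Lee} should also be read as a statement about the main component.
\end{rmk}

\subsection{Birational maps}\label{sec:maps}
There are three evident birational maps between main components.
\begin{enumerate}
\item[(i)] The map $\E\mapsto\E(1)$ sends $e$ to $e+2d$ and covers the identity of $W$.
\item[(ii)] The map $\E\mapsto\E\otimes(\det\E)^{-1}$ sends $e$ to $-e-2d^2$, covers the identity of $W$, and induces $-1$ on $J$.
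\item[(iii)] The twist by $\O(\frac12C\cap\Delta)$ sends $e$ to $e+dk$ and covers $\sigma$.
\end{enumerate}
They show that the congruences in Theorem \ref{thm:main}(1) are sufficient, for all $k$ and $d$. We must also account for symmetries of the discriminant.

\begin{lem}\label{lem:aut}
Let $k\ge7$, and let $\gamma\in\PGL_3(\C)$ preserve $\Delta$ and lift to $\tD$. There is an integer $c$ such that $\gamma$ lifts to birational maps $M_{d,e}\dashrightarrow M_{d,e+cd}$ for all $d$ and $e$. If $k$ is even, then $c$ is even.
\end{lem}
\begin{proof}
The quaternion algebra of $\B_0$ over $\C(\P^2)$ is determined by its ramification $\tD\to\Delta$ \cite{AM}. So we may view $\B_0$ and $\gamma^*\B_0$ as orders in the same algebra. They are maximal in codimension one, since $\tD$ is connected. Hence $\mathcal N=\gamma^*\B_0\cdot\B_0$ is an invertible bimodule away from finitely many points \cite[Section 22]{Rei}.

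On a general curve $C$, the functor $\mathcal N\otimes_{\B_0}-$ is an equivalence. It preserves lengths over $\O_C$, as simple modules have length one on $\Delta$ and two elsewhere. Any two modules of rank two embed in a third, so all their degrees change by the same amount. Since $\B_0|_C$ is an extension of two such modules, this amount is $cd$, where $c=\frac12(\deg\mathcal N-\deg\B_0)$. Taking $d=1$ shows that $c\in\Z$. The required map is $\E\mapsto\gamma_*(\mathcal N\otimes\E)$.

This map induces a birational map between halves, since $K$ is the algebraic closure of $\C(\P)$ in $\C(M_{d,e})$. For $d=k-3$, the two halves are not birational, by Propositions \ref{prop:class} and \ref{prop:alb}. So $c(k-3)$ is even.
\end{proof}

\section{Kodaira dimension}

Let $X$ be a smooth projective model of $M_{d,e}$ on which $\Phi:X\to W$ is a morphism with generic fiber $T=T_e$. The Hodge bundle of the universal plane curve is $S_{d-3}\otimes\O_\P(1)$, with determinant $\O_\P(g)$. So a local generator of $\omega_\P(g)=\O_\P(-3d)$ defines a rational top form on $X$ with no zeros or poles on $T$. Writing $A_E-1$ for its order along $E$, we have
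\begin{equation}\label{eq:KX}
K_X\sim-3d\,h+\sum_E(A_E-1)E,
\end{equation}
where $E$ runs over the prime divisors not dominating $W$. Let $r_E$ be the coefficient of $E$ in $\Phi^*R$. The aim of the next three subsections is the following estimate.

\begin{prop}\label{prop:key}
Let $k\ge6$, and suppose that the image of $E$ in $\oW$ has codimension at most one. Then $A_E-1\ge\frac6kr_E$. The inequality is strict if $k\ge7$ and $r_E>0$.
\end{prop}

\subsection{The tangent lattice}
Let $v$ be a positive integer multiple of a divisorial valuation of $K$, for instance the restriction of $\operatorname{ord}_E$. Let $\O$ be its valuation ring and put $r=v(R)$. A $\C$-derivation of $\O$ is \emph{logarithmic} if it preserves the maximal ideal, and hence every ideal. These derivations form a free module of rank $N$, compatibly with finite extensions of $K$. We make such extensions freely and never rescale $v$. For lattices $L'\subset L$, the index $[L:L']$ is the valuation of the determinant of the inclusion. Lengths are normalized in the same way.

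Let $F\in S_d\otimes\O$ be an equation of the generic curve $C$ with one coefficient equal to $1$. It defines $\oC\subset\P^2_\O$, with special fiber $C_0$. After an extension, the points of $C\cap\Delta$ are rational and there is a semistable model $\cC\to\oC$. Put
\[
L_j=H^0(\oC,\omega(j))=H^0(\oC,\O(d-3+j)),\qquad L_j'=H^0(\cC,\omega(j))\subset L_j ,
\]
\[
\Lambda=\{\partial F:\partial\text{ logarithmic}\}\subset L_3,\qquad A=[L_3:\Lambda]-[L_0:L_0'] .
\]
Here $L_3$ is the pullback of the tangent bundle of $\P$, and $[L_3:\Lambda]>0$ is the log discrepancy of $v$ over $\P$.

\begin{lem}\label{lem:AE}
If $v$ is the restriction of $\operatorname{ord}_E$, then $A_E\ge A$.
\end{lem}
\begin{proof}
The number $A_E$ is the valuation of our top form relative to a generator of the logarithmic top forms along $E$. This is unchanged by finite extensions of the function field. So we may assume $T=\Pic^g_{C/K}$ and pull back to $C^g$. Our form is a scalar of valuation $A$ times the product of a logarithmic top form of $\O$ and a generator of $\det L_0'$. That product is a regular logarithmic form on the fiber power $\cC^g$, which is proper and log smooth. So it has at most a logarithmic pole along every divisor over $\cC^g$.
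\end{proof}

Extend $\partial$ in any way to a derivation of $K(C)$. Differentiating $F(x,y)=0$ gives
\begin{equation}\label{eq:contract}
\partial F\,\frac{dx}{F_y}=\partial x\,dy-\partial y\,dx=\iota_\partial(dx\wedge dy)|_C .
\end{equation}
Along any given component of the special fiber of $\cC$, the extension can be chosen logarithmic. This shows:
\begin{itemize}
\item[$(*)$] for nonzero $x',y'\in K(C)$, the form $\iota_\partial(d\log x'\wedge d\log y')|_C$ has no pole along a vertical component of $\cC$.
\end{itemize}
In particular $\Lambda\subset L_3'$.

\subsection{Restriction to the discriminant}
Write $F|_\Delta=\tau F_1$ with $F_1$ primitive, and put $\epsilon=v(\tau)\in\Z$. Let $Z\subset\Delta_\O$ be the divisor of $F_1$. A general projection $z:\Delta\to\P^1$ defined over $\C$ is \'etale along $Z$, and identifies $Z$ with the zero scheme of a polynomial $f=\prod_{i=1}^n(z-z_i)$ over $\O$. Evaluation and residues at the $z_i$ give lattices
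\[
\O_Z\subset\Pi\subset\O^n\subset\omega_Z\subset K^n,\qquad \Pi=\{u\in\O^n: v(u_i-u_j)\ge v(z_i-z_j)\text{ for all }i,j\}.
\]
If $\omega=\phi\,dz$ is a regular form on $\Delta$, then
\begin{equation}\label{eq:lip}
\Big(\res_{z_i}\frac{\partial F}{F}\,\omega\Big)_i=-\big(\phi(z_i)\,\partial z_i\big)_i\in\Pi ,
\end{equation}
because $\partial$ preserves the ideals $(z_i-z_j)$.

For $s>0$, the relation $v(z_i-z_j)\ge s$ divides the points into clusters. A cluster of size $m$ splits as $m=m_++m_-$, according to the sheet chosen by $D$. We have $[\omega_Z:\O^n]=\sum_{i<j}v(z_i-z_j)$ and $[\O^n:\Pi]=\sum_{i>1}\max_{j<i}v(z_i-z_j)$. Together with the local equation of $R$, this gives
\[
[\omega_Z:\Pi]=\int_0^\infty\sum_{\rm clusters}\Big(\binom m2+m-1\Big)ds,\qquad r=\frac n2\epsilon+\int_0^\infty\sum_{\rm clusters}m_+m_-\,ds .
\]
The term $\frac n2\epsilon$ appears because, by \eqref{eq:R}, the equation of $R$ is homogeneous of degree $n/2$ in $F|_\Delta$. Since $\binom m2+m-1\ge2m_+m_-$, we obtain
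\begin{equation}\label{eq:cluster}
[\omega_Z:\Pi]\ge 2r-n\epsilon .
\end{equation}

\begin{lem}\label{lem:Delta}
We have $[L_k:S_{k-3}\Lambda]-[L_0:L_0']\ge2r+p\epsilon$.
\end{lem}
\begin{proof}
Let $\delta$ be an equation of $\Delta$. For $s\in L_k$, let $\rho(s)\in K^n$ be the vector of residues of the form $s/F$ on $\Delta$. Up to sign, these are also the residues of $s/\delta$ on $C$. We have
\[
L_k/\delta L_0=H^0(\Delta_\O,\omega(d))/F\,H^0(\Delta_\O,\omega).
\]
Hence $[\ker\rho:\delta L_0]=(p+1)\epsilon$, and $\rho(L_k)$ consists of the vectors with sum zero in $\tau^{-1}\omega_Z$.

By \eqref{eq:lip}, $\rho(S_{k-3}\Lambda)\subset\Pi$. Summation maps both $\omega_Z$ and $\Pi$ onto $\O$, so
\[
[\rho(L_k):\rho(S_{k-3}\Lambda)]\ge(n-1)\epsilon+[\omega_Z:\Pi].
\]
For $s\in S_{k-3}\Lambda$, the form $s/\delta$ is a sum of contractions of $2$-forms with logarithmic poles along $\Delta$. By $(*)$ it has no vertical poles on $\cC$. Thus $S_{k-3}\Lambda\cap\ker\rho\subset\delta L_0'$, which has index $(p+1)\epsilon+[L_0:L_0']$ in $\ker\rho$. Add the two estimates and use \eqref{eq:cluster}.
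\end{proof}

\subsection{Restriction to a triangle}
For a general complex line $\ell$ and $j\ge3$, let $\nu_j$ be the index of the image of $S_{j-3}\Lambda$ in $H^0(\oC\cap\ell,\omega(j))$. These indices can be computed before extending $K$, so they are integers. Multiplication by a general linear form shows that $\nu_3\ge\nu_4\ge\cdots$. Let $\beta$ be the largest valuation of a scalar dividing $\Lambda$ in $L_3$.

Call a geometric component of $C_0$ \emph{moving} if it is not defined over $\C$. Let $g_0$ be the sum of the geometric genera of the moving components, each counted once. Let $\mu$ be the largest multiplicity of a geometric point of $C_0$.

\begin{lem}\label{lem:lines}
We have
\begin{align}
2r+p\epsilon&\le A+(k-3)\nu_4,\label{eq:upper}\\
A&\ge3\nu_3-\beta+(g-g_0)/\mu.\label{eq:lower}
\end{align}
\end{lem}
\begin{proof}
The kernel of restriction of $L_j$ to $\ell$ is $\ell L_{j-1}$. Hence $[L_j:S_{j-3}\Lambda]\le[L_{j-1}:S_{j-4}\Lambda]+\nu_j$ for $j\ge4$. Now \eqref{eq:upper} follows from Lemma \ref{lem:Delta}.

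Take three general lines $\ell_i$, indexed by $\Z/3$, and let $\theta=\ell_1\ell_2\ell_3$. Put $H_i=(H^0(\ell_i,\O(d))\otimes\O)/F$. Gluing sections on the triangle gives an exact sequence
\[
0\to L_0\xrightarrow{\theta}L_3\to\bigoplus H_i\xrightarrow{\rm tr}\O\to0,\qquad {\rm tr}(s)=\sum_i\Big(\frac{s_i}F(\ell_i\cap\ell_{i+1})-\frac{s_i}F(\ell_i\cap\ell_{i-1})\Big).
\]
Let $\Lambda_i$ be the image of $\Lambda$ in $H_i$. For primitive $s\in L_3$, the reduction of $s/F$ is a nonconstant function. So ${\rm tr}(\bigoplus\Lambda_i)$ has index $\beta$ in $\O$, and the image of $\Lambda$ has index at least $3\nu_3-\beta$ in $\ker{\rm tr}$. Moreover $\Lambda\cap\theta L_0\subset\theta L_0'$, since $\Lambda\subset L_3'$ and $\theta$ vanishes on no vertical component of $\cC$. Therefore
\[
A\ge3\nu_3-\beta+G,\qquad G=[\theta L_0':\Lambda\cap\theta L_0'] .
\]
It remains to prove that $G\ge(g-g_0)/\mu$.

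Let $\Bbbk$ be the field generated by the coefficients of the reduction $F_0$ of $F$. Choose coefficients $u_1,\dots,u_s$ of $F$ whose residues form a transcendence basis of $\Bbbk$. By Hensel's lemma, after an unramified extension of the original valuation ring, $\Bbbk$ lifts to a subfield of $\O$ containing the $u_i$. Then $v(F-F_0)\ge1$. Write $\Lambda=\Lambda^{\rm v}\oplus\Lambda^{\rm h}$, where $\Lambda^{\rm v}$ comes from the derivations killing $\Bbbk$, and $\Lambda^{\rm h}$ comes from derivations dual to the $u_i$.

The pair $(\P^2_\Bbbk,\frac1\mu C_0)$ is log canonical. So on a log resolution we can write locally $dx\wedge dy=\phi\,d\log x'\wedge d\log y'$, with $\phi^\mu$ divisible by $F_0$. On $\cC$ we have $F_0=F_0-F$. It follows from \eqref{eq:contract} and $(*)$ that $\Lambda^{\rm v}\subset t L_3'$, where $t$ is an element with $v(t)=1/\mu$.

The reduction of $\Lambda^{\rm h}$ consists of the derivatives $\partial F_0$. Factor $F_0=\prod G_j^{m_j}$ over the algebraic closure of the residue field, so that $\partial F_0/F_0=\sum m_j\partial G_j/G_j$. Suppose that $\partial F_0$ maps to zero in the reduction of $\bigoplus H_i$. Then $\partial G_j$ vanishes on $\{G_j=\theta=0\}$. By \eqref{eq:contract}, $\partial G_j/\theta$ gives a regular form on the normalization of $\{G_j=0\}$, which is zero if this component is not moving. These forms determine $\partial F_0$. So such derivatives form a space of dimension at most $g_0$.

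Hence $\Lambda^{\rm h}$ has a direct summand $\Lambda'$ of corank at most $g_0$ whose reduction injects into that of $\bigoplus H_i$. Then $\theta L_0'\oplus\Lambda'$ is a direct summand of $L_3'$. So the image of $\theta L_0'$ in $L_3'/(\Lambda'+tL_3')$ is free of rank $g$ over $\O/t$. The image of $\Lambda$ in this quotient has at most $g_0$ generators. This gives $G\ge(g-g_0)/\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $v$ be the restriction of $\operatorname{ord}_E$, so that $r=r_E$ and $A\le A_E$.

Suppose first that $\epsilon\ge1$. Differentiating a coefficient of $F|_\Delta$ of valuation $\epsilon$ shows that $\beta\le\epsilon$. Lemma \ref{lem:lines} then gives $6r\le kA-(3p-k+3)\epsilon<k(A-1)$, as required.

Now let $\epsilon=0$. The center of $v$ meets $W^\circ$, so $r$ is an integer. Its image in $\P$ has dimension at least $\dim\oW-1>0$, so $\beta=0$. If the center is a divisor of $W$, then $C_0$ is at worst nodal. In that case $L_0'=L_0$ and $A\ge1+r$, which suffices. This covers $d\le k-4$. For $k\ge7$ we may therefore assume $d\ge k-3$, and then the center has dimension at least $p-2\ge12$. We claim that
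\begin{equation}\label{eq:claim}
A>3\nu_4,\qquad\text{and}\qquad A>3\nu_4+1\ \text{ if }k\ge7\text{ and }\nu_4>0 .
\end{equation}

\noindent\textbf{Case 1}: $\nu_4=0$. If $C_0$ is smooth, then $A=[L_3:\Lambda]>0$. Otherwise $g_0<g$, and \eqref{eq:lower} applies.

\noindent\textbf{Case 2}: $\nu_4>0$, and $C_0$ is reduced with all components moving. Let $I$ be the image of $\Lambda$ in the ring $\O[z]/(F|_\ell)$. The image of $S_1\Lambda$ is $I+zI$. Since all components move, the elements of $I$ have no common zero on $C_0\cap\ell$. If $\nu_3=\nu_4$, then $I$ is an ideal, hence the unit ideal, which is absurd. So $\nu_3\ge\nu_4+1$ and $A\ge3\nu_4+3$.

\noindent\textbf{Case 3}: the reduced union $C_1$ of the moving components has degree $d_1<d$. Then $g_0<g$, so $A>3\nu_4$. Let $k\ge7$. Since $C_1$ depends on at least $12$ parameters, either $d_1\ge5$ or $C_1$ is an irreducible quartic. Let $\mu_1$ be the largest multiplicity of $C_1$, so that $\mu\le\mu_1+d-d_1$. Blowing up a point of multiplicity $\mu_1$ shows that $\binom{d_1-1}2-g_0$ is at least $\binom{\mu_1-1}2\ge\mu_1-2$. If $C_1$ is irreducible, it is at least $\binom{\mu_1}2\ge\mu_1-1$. Also
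\[
g-\binom{d_1-1}2=(d-d_1)\frac{d+d_1-3}2\ge(d-d_1)(d_1-1).
\]
In both situations $g-g_0>\mu$, and \eqref{eq:lower} completes the proof of \eqref{eq:claim}.

For $k=6$, \eqref{eq:upper} and \eqref{eq:claim} give $r<A\le A_E$, so $r\le A_E-1$. Let $k\ge7$. If $r=0$, it is enough that $A_E\ge A>0$. If $r>0$, then $A_E\ge3\nu_4+2$; this follows from \eqref{eq:claim} when $\nu_4>0$ and from \eqref{eq:upper} when $\nu_4=0$. Hence
\[
6r\le3A_E+(k-3)(A_E-2)=k(A_E-1)-(k-6).\qedhere
\]
\end{proof}

\subsection{Pluricanonical forms}
Since $\omega_T$ is trivial, an $m$-canonical form on $X$ corresponds to a rational section of $m(K_W+gh)$. By \eqref{eq:R},
\begin{equation}\label{eq:vir}
K_W+gh\sim R-3d\,h\sim_\Q\Theta+\tfrac12d(k-6)h .
\end{equation}

\begin{lem}\label{lem:regular}
This rational section is regular.
\end{lem}
\begin{proof}
Let $\O$ be the strict henselization of $W$ along a prime divisor. Then $\oC$ is regular, as we saw in the proof of Proposition \ref{prop:pic}, and $C_0$ is integral, at worst nodal, and different from $\Delta$. The Brauer class of $\B_0$ is unramified on $\oC$, because $D$ splits $\tD$ over $C\cap\Delta$. So it is trivial, since $\operatorname{Br}(\oC)=\operatorname{Br}(C_0)=0$ \cite[Th\'eor\`eme 3.1]{Gro}.

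Thus there is a module of rank two over the fraction field of $\O$. Twisting it at points of $C\cap\Delta$, and by a multiple of a rational point of $C$, gives a point of $T$. Therefore $\Pic^0_{\oC/\O}$ is a smooth model of $T$. A generator of $\omega_W(gh)$ generates the canonical bundle of this model, and pluricanonical forms on $X$ pull back to regular forms on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kod}]
For $k\le5$ we have $N>p$, and \eqref{eq:vir} is anti-ample on the fibers of $a$. So (1) follows from Lemma \ref{lem:regular}. The same lemma gives $\kappa\le\dim\oW$ for $k=6$, and $\kappa\le N$ in general.

Let $k\ge6$. By \eqref{eq:R}, \eqref{eq:KX} and Proposition \ref{prop:key},
\begin{equation}\label{eq:almost}
K_X\sim_\Q c\,\Theta+\tfrac12d(ck-6)h+B_+-B_- ,
\end{equation}
where $c=1$ if $k=6$, and $c$ is a rational number slightly larger than $6/k$ if $k\ge7$. Here $B_\pm$ are effective, and the image of $B_-$ in $\oW$ has codimension at least two. In particular, the general fiber of $X\to\oW$ has nonnegative Kodaira dimension.

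We remove $B_-$ using weak positivity. Choose a smooth model $f:X_1\to V$ of $X\to\oW$ such that every divisor of $X_1$ whose image in $V$ has codimension at least two is exceptional over $X$ \cite[Lemma 7.3]{Vie}. Each component of $B_-$ then dominates a divisor of $V$ that is exceptional over $\oW$. A nonzero top form on $V$ pulled back from $P$ vanishes along all such divisors.

The sheaves $f_*\omega_{X_1/V}^m$ are weakly positive \cite[Theorem III]{Vie}, one of them is nonzero, and $\Theta$ is big on $V$. So for each rational $\varepsilon>0$, the class $K_{X_1/V}+\varepsilon\Theta$ is $\Q$-effective modulo divisors exceptional over $X$. Pushing forward, we find a rational $\eta>0$, independent of $\varepsilon$, such that $K_X+\varepsilon\Theta-\eta B_-$ is $\Q$-effective. Adding $\eta$ times \eqref{eq:almost} shows that
\[
(1+\eta)K_X-(\eta c-\varepsilon)\Theta-\tfrac12\eta d(ck-6)h
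\]
is $\Q$-effective. Take $\varepsilon<\eta c$. For $k=6$ we get $\kappa=\dim\oW$, and Proposition \ref{prop:class} gives (2). For $k\ge7$, a multiple of $K_X$ contains the pullback of an ample divisor on $W$, which gives (3).
\end{proof}

\section{Birational classification}

Let $k\ge7$ and $d\ge4$, and let $\varphi:M_{d,e}\dashrightarrow M'_{d',e'}$ be birational. Comparing dimensions gives $d'=d$. Since $N\ge14$, Theorem \ref{thm:kod} gives $k'\ge7$. It also shows that $\varphi$ covers a birational map $\psi:W\dashrightarrow W'$. We use $\psi$ to identify $K$ with $K'$ and, by Proposition \ref{prop:alb}, $\oW$ with $\oW{}'$. Note that $\dim\oW\ge13$.

A birational map between torsors under abelian varieties is an isomorphism, so $J\cong J'$ over $K$. The geometric generic plane curve of degree $d\ge4$ has no automorphisms and a unique plane embedding, and its Jacobian has endomorphism ring $\Z$. By the Torelli theorem there is a unique $\gamma\in\PGL_3(K)$ such that $F'=F\circ\gamma$ up to a scalar.

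\subsection{Degenerations of $\gamma$}
Let $\Gamma\subset W$ be a prime divisor, with local ring $\O$ and uniformizer $t$. Its image in $\P$ is a divisor. Hence $C_0$ is integral, has at most double points, and has contact of order at most $4$ with every line at every point; each of these properties fails only in codimension at least two. In suitable coordinates over $\O$ on the two planes, a primitive equation of $C'$ is
\[
F'=t^{-c}F(t^by_0,t^{b'}y_1,y_2),\qquad b\ge b'\ge0 .
\]
The map $\gamma$ is regular along $\Gamma$ exactly when $b=0$. We say that $\gamma$ has \emph{type A} if $b'>0$, and \emph{type B} if $b>b'=0$. The inverse of a transformation of type B has type A. In type B we have $c=0$, and $C_0'$ is a union of concurrent lines. So the center of $\Gamma$ on $W'$ has dimension at most $d+2$.

\begin{lem}\label{lem:A}
In type A, the center of $\Gamma$ on $W'$ has dimension at most $11$.
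\end{lem}
\begin{proof}
The properties of $C_0$ give $c\le\min(4b',2b)$. A monomial $y_0^iy_1^jy_2^{d-i-j}$ in the equation of $C_0'$ satisfies $ib+jb'\le c$, and hence $2i+j\le4$. These nine monomials span a $\P^8$ that is invariant under a Borel subgroup. So $C'_0$ lies in a subset of $\P$ of dimension at most $8+3$. Its components have degree at most $4$, so $q'$ is finite over it.
\end{proof}

Let $a_\Gamma$ be the discrepancy of $\Gamma$ over $W'$, and put $w=N+1-n/2$.

\begin{lem}\label{lem:B}
Suppose that $k'=k$ and $\oW=P$. If $\Gamma$ has type B and dominates $P$, then $a_\Gamma>w\,db/3$.
\end{lem}
\begin{proof}
The hypothesis gives $d\ge p-2\ge2k-2$. We use the notation of Section 4 for $F'$, $\Delta'$ and $v=\operatorname{ord}_\Gamma$. Then $\epsilon=0$ and $a_\Gamma=[L_3:\Lambda]-r-1$.

Let $V_1\subset L_3$ be the image of the polynomials over $\O$ in $t^by_0,y_1,y_2$. It has index $(N+1)db/3$. Differentiate $F'=F(t^by_0,y_1,y_2)$, remembering that the linear forms $y_i$ have coefficients in $\O$. This gives
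\[
\Lambda\subset V:=V_1+\O\,y_0F'_{y_1}+\O\,y_0F'_{y_2},\qquad [V:V_1]\le2b .
\]

Choose a regular form $\omega$ on $\Delta'$ with no zero on $Z$. Taking the residues of $s\omega/F'$ defines a map $L_3\to\omega_Z/\Pi$, which kills $\Lambda$ by \eqref{eq:lip}. We claim that it is surjective. Its target is a quotient of $\omega_Z/\O_Z\cong\O[z]/(f,df/dz)$, whose special fiber is the divisor $Z_0-(Z_0)_{\rm red}$. By Nakayama's lemma it suffices to show that $(Z_0)_{\rm red}$ is nonspecial. The curve $C_0'$ depends on at least $p$ parameters, and only finitely many lines through its vertex are tangent to $\Delta'$. So at least $p-2$ of its lines are transverse to $\Delta'$. Thus $\deg(Z_0)_{\rm red}\ge(k-1)(p-2)>2p$, which proves the claim.

Since $\Delta'$ is smooth, we may assume that the lexicographically leading monomial of its equation modulo $t$ is $y_0^k$ or $y_0^{k-1}y_1$. The monomials not divisible by it form a basis of $H^0(\Delta'_\O,\O(d))$. Their exponents in $y_0$ add up to at most $d\binom k2$ in the first case, and at most $d\binom{k-1}2+\binom{d+1}2$ in the second. So the polynomials defining $V_1$ span a lattice of index at most $mb$ in $H^0(\Delta'_\O,\O(d))$, where $m=d\binom k2+d^2/2$. By the claim and \eqref{eq:cluster},
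\[
[V:\Lambda]\ge\max(0,2r-mb)\ge r-mb/2 .
\]
Altogether,
\[
a_\Gamma-\frac{w\,db}3\ge b\Big(\frac{d^2k}6-\frac m2\Big)-2b-1 .
\]
The expression in parentheses equals $\frac d{12}\big(d(2k-3)-3k(k-1)\big)$. As $d\ge2k-2\ge12$, it is at least $(k-1)(k-6)\ge6$.
\end{proof}

\begin{prop}\label{prop:const}
The transformation $\gamma$ lies in $\PGL_3(\C)$.
\end{prop}
\begin{proof}
Call $\Gamma$ \emph{horizontal} if it dominates $\oW$. Suppose that $\gamma$ is not regular along some horizontal divisor. Then $\dim\oW<N$. By Proposition \ref{prop:class}, $\dim\oW$ lies in both $\{p-1,p\}$ and $\{p'-1,p'\}$, so $k'=k$. By Lemma \ref{lem:A}, all such divisors have type B. Hence $d+2\ge p-1$, which gives $d>k$ and $\oW=P$.

We now compute with $\Q$-divisor classes on a general fiber of $a$. Represent $\gamma$ by a matrix of sections of a divisor class $H$ with no common factor. Its determinant gives $3H\sim\sum b_\Gamma\Gamma$, and $F'=F\circ\gamma$ gives $\psi^*h'\sim h+dH$. By \eqref{eq:R}, on the fibers we have $K_W\sim-wh$ and $K_{W'}\sim-wh'$. So the relation $K_W=\psi^*K_{W'}+\sum a_\Gamma\Gamma$ becomes
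\[
\sum_{\Gamma\ \rm horizontal}\Big(a_\Gamma-\frac{w\,d\,b_\Gamma}3\Big)\Gamma\sim_\Q0 .
\]
If $b_\Gamma=0$, then $C_0'$ is integral of degree $d>k$. The center of $\Gamma$ then meets $W'^\circ$ and dominates $P'$, so $W'$ is smooth at its generic point and $a_\Gamma\ge0$. If $b_\Gamma>0$, the coefficient is positive by Lemma \ref{lem:B}. This is impossible on a projective variety.

So $\gamma$ is regular along all horizontal divisors. As $W$ is normal and $\PGL_3$ is affine, $\gamma$ is constant on the general fiber of $W\to\oW$, and descends to a rational map on $\oW$. Suppose that it is not regular along a prime divisor $Y\subset\oW$. Exchanging $W$ and $W'$ if necessary, we may assume that it has type A there. Take a prime divisor $\Gamma\subset W$ dominating $Y$. Its center on $W'$ also dominates $Y$, and $\dim Y\ge12$. This contradicts Lemma \ref{lem:A}. Hence $\gamma$ is regular on the normal projective variety $\oW$, so it is constant.
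\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:const}, $\psi$ covers the automorphism of $\P$ induced by a fixed projective transformation. Part (2) now follows from Lemma \ref{lem:recover}(2).

For (1), sufficiency was shown in Section \ref{sec:maps}. For necessity, take $Q'=Q$. We may compose $\varphi$ with the maps (i)--(iii) and those of Lemma \ref{lem:aut}, since they preserve $\pm e'$ modulo $\gcd(2d,dk)$. Using Lemma \ref{lem:aut}, we arrange that $\gamma=1$. Using Lemma \ref{lem:recover}(1) and (iii), we arrange that $\psi$ is the identity, so that $e'-e$ is even. Then $\varphi$ is an isomorphism $T_e\to T_{e'}$ of $K$-varieties, inducing $\pm1$ on $J$. Using (ii), we arrange that it is an isomorphism of torsors. By \eqref{eq:torsor}, $\Pic_{C/K}^{(e'-e)/2}$ has a $K$-point. Proposition \ref{prop:pic} then gives $2d\mid e'-e$.

Finally, let $d=3$ and $k\ge7$. By Theorem \ref{thm:kod}, the order of $2[T_e]=[\Pic^e_{C/K}]$ is a birational invariant of $M_{3,e}$. By Proposition \ref{prop:pic}, this order is $1$ if $3\mid e$ and $3$ otherwise. So birationality implies $e'\equiv\pm e\pmod 3$, which completes the proof. \qed

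\end{document}
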